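# Performance of shallow planar codes for quantum and private classical communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the block error probability of stabilizer codes encoded by nearest-neighbor circuits on a square grid of $N$ qubits. Depth $O(\log^{3/4}N)$ suffices to meet the finite-length random coding bound on erasure, depolarizing, BB84 and all other Pauli channels, up to an additive term smaller than any power of $1/N$. The encoder needs no preshared entanglement and has asymptotically fewer gates than a polar encoder. On the quantum erasure channel, the codes attain the optimal second-order rate and can be decoded in time $N^{9/8+o(1)}$. The depth is optimal: on this channel, every reliable code with a planar encoder of depth $d$ has a gap to capacity of at least $\exp(-O(d^{4/3}))$. The achievable bounds also hold for private classical communication.

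---

Polar codes [1] and their quantum versions [2] reach high rates with $O(N\log N)$ gates, where $N$ is the block length. Dutton, Guha, and Wilde [3] asked how they perform at finite $N$. They proved upper and lower bounds on the block error probability for the quantum erasure channel, and they simulated erasure, depolarizing, and BB84 channels. Their bounds are far apart, and they indicate that very long blocks are needed near capacity. This slowness belongs to the codes. At fixed error probability, their gap to the erasure capacity is roughly $N^{-1/3.6}$ [4]. For classical polar codes, large kernels bring the exponent arbitrarily close to $1/2$ [5].

The best possible performance is now known. For erasure probability $0<\epsilon<1/2$ and error probability $\delta$, the largest number of qubits that any code can transmit is

$$N(1-2\epsilon)+2\sqrt{N\epsilon(1-\epsilon)}\,\Phi^{-1}(\delta)+O(\log^2N), \tag{1}$$

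where $\Phi$ is the normal distribution function (see Wilde [6], who also reviews the earlier partial results). Fully random codes attain (1), and Ostrev gives finite-length bounds for random stabilizer codes [7].

Several works seek cheaper codes. There are codes with linear-size encoders [8], and codes with linear-time erasure decoders at a fixed gap to capacity [9]. One-dimensional circuits of logarithmic depth reach capacity to first order [10]. Closest to our subject, Gullans *et al.* [11] conjectured that two-dimensional random circuits need depth of order $\log N$ to match fully random codes at the erasure threshold. Their evidence was numerical, together with an analogy to random-field magnets.

Here we determine the least depth at which a planar encoder attains the second-order rate in (1). It is $\Theta(\log^{3/4}N)$. At this depth, our codes have a gap to capacity of order $N^{-1/2}$ with the optimal constant. They use $O(N\log^{3/4}N)$ nearest-neighbor gates, where a polar encoder uses $\Theta(N\log N)$ long-range gates. Below this depth, no planar code has even a polynomially small gap. The price relative to polar codes is a slower classical decoder.

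Sections I and II review the channels and a theorem on random fields. Section III constructs the codes, and Section IV derives our two bounds. Section V specializes them to the three channels of [3], Section VI treats private communication, and Section VII discusses what remains open.

## I. Codes for Pauli and erasure channels

We label Pauli operators on $m$ qubits, up to phase, by vectors $(x,z)\in\mathbb F_2^m\times\mathbb F_2^m$. Logarithms are base two. The symbols $c$ and $C$ denote positive constants, which may change from line to line and depend only on parameters declared fixed.

A *flagged Pauli channel* draws a pair $(e,y)$ from a distribution $P$ on a finite set, applies the Pauli error $e$ to a qubit, and reveals $y$ to the receiver. Let $H$ and $V$ be the mean and variance of the self-information $-\log P(e|y)$. Let $W$ be the sum of the self-informations over $N$ independent uses.

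The depolarizing and BB84 channels have a trivial flag. For the erasure channel, the receiver replaces each lost qubit by a maximally mixed one, so $e$ is uniform on the erased qubits. Then $W=2|E|$, where $E$ is the erased set, and $H=2\epsilon$, $V=4\epsilon(1-\epsilon)$.

A *planar encoder of depth $d$* acts on a $\sqrt N\times\sqrt N$ grid. Initially, $K$ fixed sites hold the logical qubits and the other sites hold a pure product state. The encoder applies $d$ layers of disjoint unitary gates, each on one site or two adjacent sites. All $N$ qubits are then sent through the channel.

The block error probability $P_e$ is one minus the entanglement fidelity. For a stabilizer code, it is at most the probability that the decoder misidentifies the Pauli error. On the erasure channel, the *gap to capacity* is $g=1-2\epsilon-K/N$.

## II. Fluctuations of a random field in the plane

Let $\Lambda$ be an $n\times n$ box in $\mathbb Z^2$, with $n\ge3$. For $A\subseteq\Lambda$, let $\partial A$ be the set of edges of $\mathbb Z^2$ with exactly one end in $A$. Let $\partial_\Lambda A$ consist of those edges of $\partial A$ with both ends in $\Lambda$. We use

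$$|A|\le|\partial A|^2/16,\qquad\text{and}\qquad |\partial A|\le9|\partial_\Lambda A|\ \text{ if }|A|\le n^2/2. \tag{2}$$

The first inequality is the usual isoperimetric one. For the second, count the edges of $\partial A$ that leave $\Lambda$. If $A$ contains no full row or column, each row or column meeting $A$ contains an edge of $\partial_\Lambda A$, so at most $2|\partial_\Lambda A|$ edges leave. If $A$ contains a full row, at least $n/2$ columns meet both $A$ and its complement, so at most $4n\le8|\partial_\Lambda A|$ edges leave. A full column is handled likewise.

For a field $\eta:\Lambda\to\mathbb R$, write $\eta(A)=\sum_{v\in A}\eta_v$ and

$$S(\eta)=\max_{\emptyset\ne A\subseteq\Lambda}\frac{\eta(A)}{|\partial A|}.$$

The maximum is attained at a connected set, because numerator and denominator both add over components. Ding and Wirth [12] proved that a field $\gamma$ of independent standard Gaussians satisfies

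$$c_0\log^{3/4}n\le\mathbb E\,S(\gamma)\le C_0\log^{3/4}n \tag{3}$$

for absolute constants $c_0,C_0>0$. The exponent goes back to the grid matching theorem of Leighton and Shor [13]. We need (3) for non-Gaussian fields.

**Lemma 1.** *Let the $\eta_v$ be independent, each a sum of $\ell^2$ independent centered variables.*

*(a) If these variables lie in $[-b,b]$, then for $u\ge0$,*

$$\Pr\left\{S(\eta)>\sqrt{\pi/2}\;b\ell\,(C_0\log^{3/4}n+u)\right\}\le e^{-8u^2}.$$

*(b) If they are identically distributed centered Bernoulli variables of variance $\sigma^2>0$, and $\ell=n^2$, then*

$$\mathbb E\,S(\eta)\ge n^2(\sigma c_0\log^{3/4}n-C_1),$$

*where $C_1$ depends only on $\sigma$.*

*Proof.* (a) A centered variable in $[-b,b]$ is dominated in the convex order by a uniform sign times $b$. By Jensen's inequality, this is in turn dominated by $\sqrt{\pi/2}\,b$ times a standard Gaussian. For $\theta\ge0$ the function $e^{\theta S}$ is convex, so

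$$\mathbb Ee^{\theta S(\eta)}\le\mathbb Ee^{\theta\sqrt{\pi/2}\,b\ell S(\gamma)}.$$

By (2), $S$ is $\frac14$-Lipschitz in the Euclidean norm. Gaussian concentration gives $\mathbb Ee^{t(S(\gamma)-\mathbb ES(\gamma))}\le e^{t^2/32}$. The claim follows from (3) and the Chernoff bound.

(b) The $L^1$ Berry–Esseen theorem [14] couples each $\eta_v$ to a standard Gaussian $\gamma_v$ with $\mathbb E|\eta_v-\sigma\ell\gamma_v|\le C_1$. Take these couplings independent. Since $|S(\eta)-S(\sigma\ell\gamma)|\le\sum_v|\eta_v-\sigma\ell\gamma_v|$, the claim follows from (3). ∎

## III. Planar codes for quantum communication

Our encoder, like a large-kernel polar encoder, mixes logical qubits with frozen ones. It uses only one level of kernels. Neighboring kernels share Bell pairs, which allow a block with little noise to help a noisy neighbor.

### A. The kernel

We need a Clifford circuit that sends every nonidentity Pauli operator to a nearly uniform one. We combine random shears, which appear in constructions of 2-designs [15], with hashing by means of codes [16].

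**Lemma 2.** *For $L\ge13$ and $m=L^2$, there is a random nearest-neighbor Clifford circuit $U$ of depth $O(L)$ on an $L\times L$ grid such that, for all Pauli labels $e\ne0$ and $f$,*

$$\Pr\{U^\dagger eU=f\}\le4^{-m}(1+2^{1-m}).$$

*Proof.* We first fix invertible $L\times L$ binary matrices $G_1,\dots,G_6$ with the following intersection property. For all nonzero $u,u'$, there is an $a$ for which the supports of $G_au$ and $G_au'$ meet. This is automatic if $u=u'$. If $u\ne u'$, a uniformly random invertible matrix gives disjoint supports with probability at most

$$\frac{3^L}{(2^L-1)(2^L-2)}\le2(3/4)^L.$$

Since $4^L\,[2(3/4)^L]^6<1$ for $L\ge13$, such matrices exist.

Put $P_{ab}=G_a\otimes G_b$. The 36 matrices $P_{ab}$ have the same property on $\mathbb F_2^m$. To see this, view two nonzero vectors as $L\times L$ arrays and choose a nonzero column of each. For some $a$, applying $G_a$ to all columns leaves both arrays with a nonzero row in the same position. Now apply the property to these two rows to find $b$.

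Let the $D_{ab}$ be independent uniformly random diagonal binary matrices, and set

$$T=\sum_{a,b}P_{ab}^{\mathsf T}D_{ab}P_{ab}.$$

For nonzero $u$ and $x$, the bit $u^{\mathsf T}Tx$ is a nonzero linear function of the diagonal entries, so it is unbiased. Hence $Tx$ is uniform for each $x\ne0$.

The shear $(x,z)\mapsto(x,z+Tx)$ has a circuit of depth $O(L)$. For each pair $(a,b)$, apply the CNOT circuit for $P_{ab}$, apply phase gates at the sites selected by $D_{ab}$, and undo the CNOT circuit. The map $P_{ab}$ acts on columns and then on rows, and any invertible linear map on a line of $L$ qubits has depth at most $5L$ [17]. Conjugation by Hadamard gates gives the other shear, $(x,z)\mapsto(x+Tz,z)$.

Let $U^\dagger$ consist of six independent shears of alternating type, beginning with the first type. Each shear is a bijection, so a uniform pointwise bound on any part of the distribution survives later shears.

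Suppose $x\ne0$. After two shears, every label has probability at most $4^{-m}$, apart from a mass $2^{-m}$ at $(x,0)$. Two more shears turn that mass into a part bounded pointwise by $2^{-m}4^{-m}$ and a mass $4^{-m}$ at $(x,0)$. The fifth shear spreads this last mass evenly over $2^m$ labels. Adding the three parts gives the claim. If $x=0$, the first shear acts trivially, and the same argument applies to the last five. ∎

### B. The code

Fix $\nu\in(0,1)$. Let $N=n^2L^2$ with $n\ge3$ and $L$ large, and let $r=N-K\ge\nu N$. Divide the grid into an $n\times n$ array $\Lambda$ of cells, each with $m=L^2$ qubits. Number the cells row by row, and give the $i$th cell

$$r_i=\lfloor ir/n^2\rfloor-\lfloor(i-1)r/n^2\rfloor$$

frozen qubits. Its other $m-r_i$ qubits are logical. Put $\Delta=\lfloor\nu m/5\rfloor$, so that $4\Delta\le r_i\le m$. The encoder has two steps.

1. Prepare $\Delta$ Bell pairs between the frozen qubits of each two adjacent cells. Leave the remaining frozen qubits in $|0\rangle$.
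2. Apply an independent kernel $U_v$ from Lemma 2 to each cell $v$.

Both halves of every Bell pair are transmitted, so the receiver needs no prior entanglement.

Step 1 takes four rounds, each acting on disjoint pairs of cells. Within a pair of cells, any permutation of the qubits is a product of a row permutation, a column permutation, and a row permutation, so it takes $O(L)$ layers of swaps. The whole encoder therefore has depth $O(L)$. Its stabilizer generators have weight at most $2L^2$.

The receiver undoes the kernels, measures the $|0\rangle$ positions in the computational basis, and measures each pair in the Bell basis. He then corrects a most likely error consistent with the outcomes and the flags.

## IV. Rigorous bounds on performance

### A. An upper bound for all Pauli channels

Assume that $L\ge C\log^{3/4}n$, with $C$ large in terms of $\nu$ and the channel. Then $m\ge C^2\log n$, so factors polynomial in $n$ can be absorbed into terms of the form $2^{-cm}$. We organize the union bound by sets of cells, as in the domain-wall analysis of random tensor networks [18].

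Consider a fixed error that is nontrivial on exactly the cells of a nonempty set $A\subseteq\Lambda$. It has zero syndrome when, after the kernels are undone, it has no $X$ part on the $|0\rangle$ positions and agrees on the two halves of each Bell pair. These are independent linear conditions on the cells of $A$. Their number is

$$\sum_{v\in A}(r_v-\Delta\deg v)+2\Delta\cdot\#\{\text{edges of }\Lambda\text{ meeting }A\}=r(A)+\Delta|\partial_\Lambda A|.$$

By Lemma 2, the probability of a zero syndrome is at most $\Gamma\,2^{-r(A)-\Delta|\partial_\Lambda A|}$, where

$$\Gamma=(1+2^{1-m})^{n^2}\le1+2^{-cm}.$$

Now fix the true error $e$ and the flags, and let $w_v$ be the total self-information in cell $v$. The decoder can err only if some $e'\ne e$ has the same syndrome and is at least as likely. If $e'$ differs from $e$ on exactly the cells of $A$, its restriction to $A$ has conditional probability at least $2^{-w(A)}$. There are at most $2^{w(A)}$ such errors. Averaged over the code, the failure probability is therefore at most

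$$\Gamma\,2^{W-r}+\Gamma\sum_{A\ne\emptyset,\Lambda}2^{\,w(A)-r(A)-\Delta|\partial_\Lambda A|}. \tag{4}$$

The first term is the one for a fully random code. We show that the sum is negligible.

Put $\eta_v=w_v-mH$ and $Z=\max\{S(\eta),S(-\eta)\}$. We may assume $W\le r$, since otherwise we bound the failure probability by one. Then

$$w(A)-r(A)\le\Big[\eta(A)-\frac{|A|}{n^2}\eta(\Lambda)\Big]+\Big[\frac{|A|}{n^2}r-r(A)\Big].$$

Replacing $A$ by its complement changes the sign of each bracket and preserves $\partial_\Lambda A$. So in bounding their absolute values we may assume $|A|\le n^2/2$.

We have $|\eta(\Lambda)|\le4nZ$, and (2) gives $|A|\le n|\partial A|/4$. Hence the first bracket is at most $2Z|\partial A|$ in absolute value. The set $A$ is a union of at most $|\partial A|$ horizontal runs of cells, and the rounding error of the $r_i$ over a run is less than one. Hence the second bracket is at most $|\partial A|$ in absolute value. Using (2) again,

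$$w(A)-r(A)\le9(2Z+1)\,|\partial_\Lambda A|.$$

If $Z\le\Delta/40$, the right side is at most $\frac\Delta2|\partial_\Lambda A|$, because $\Delta\ge180$ for large $C$. The array $\Lambda$ has at most $2n^2$ edges, and each set of edges equals $\partial_\Lambda A$ for at most two sets $A$. The sum in (4) is then at most

$$2\left[(1+2^{-\Delta/2})^{2n^2}-1\right]\le2^{-cm}.$$

It remains to bound $\Pr\{Z>\Delta/40\}$. The self-information of one channel use is bounded, so Lemma 1(a) applies to $\eta$ and $-\eta$ with $\ell=L$. We have $\Delta/40\ge cL^2$, while $L\log^{3/4}n\le L^2/C$. For large $C$ we can take $u$ proportional to $L$, which gives $\Pr\{Z>\Delta/40\}\le2^{-cm}$.

Averaging over the noise and absorbing $\Gamma-1$ into the additive term proves our first theorem.

**Theorem 1.** *Fix a flagged Pauli channel and $\nu\in(0,1)$. There are $c,C>0$ with the following property. Let $n\ge3$, $L\ge C\log^{3/4}n$, $N=n^2L^2$, and $K\le(1-\nu)N$. The codes of Section III have planar encoders of depth at most $CL$, and their average block error probability satisfies*

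$$\mathbb E\,P_e\le\mathbb E\min\{1,\,2^{W-(N-K)}\}+2^{-cL^2}. \tag{5}$$

In particular, some code in the ensemble satisfies (5). For the smallest allowed $L$, the depth is $O(\log^{3/4}N)$ and the last term is $2^{-\Omega(\log^{3/2}N)}$.

Suppose that $0<H<1$ and $V>0$. By the Berry–Esseen theorem, $W$ lies in any given unit interval with probability $O(N^{-1/2})$. The right side of (5) is thus at most $\Pr\{W>N-K\}+O(N^{-1/2})$. A second application of that theorem shows that any fixed error probability $\delta\in(0,1)$ is achieved with

$$K=N(1-H)+\sqrt{NV}\,\Phi^{-1}(\delta)-O(1). \tag{6}$$

### B. A lower bound for the quantum erasure channel

Fix $0<\epsilon<1/2$. We now consider any planar encoder of depth $d\ge1$, Clifford or not, and any decoder. The idea is that the noise overloads some region by more than the circuit can carry across its boundary.

Let each logical qubit be maximally entangled with a reference qubit, and let $\psi$ be the encoded pure state. For a set $A$ of sites, let $K_A$ count the logical inputs in $A$, and let $R_A$ denote their references. Applied to a quantum system, $H(\cdot)$ denotes the von Neumann entropy.

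*A local Singleton bound.* The system $R_AA$ is initially pure. At most $d|\partial A|$ gates cross its boundary, and each adds at most two bits of entropy. Hence $H(R_AA)\le2d|\partial A|$.

Let $E$ and $E'$ be disjoint sets of sites. Split $A$ into $E_A=E\cap A$, $E'_A=E'\cap A$, and a remainder $Y_A$. The Araki–Lieb inequality and subadditivity give

$$H(R_AE_A)\le H(R_AA)+H(E'_A)+|Y_A|.$$

Add the same inequality with $E$ and $E'$ exchanged, as in entropic proofs of the Singleton bound [19]. Since $H(R_A)=K_A$, we obtain

$$I(R_A;E_A)+I(R_A;E'_A)\ge2\big(K_A-|Y_A|-2d|\partial A|\big). \tag{7}$$

Now place each site independently in $E$ with probability $\epsilon$, in $E'$ with probability $\epsilon$, and otherwise in neither. Each of $E$ and $E'$ is distributed as the erased set. Writing $\eta(A)=|A\cap(E\cup E')|-2\epsilon|A|$, we have

$$K_A-|Y_A|=\big[K_A-(1-2\epsilon)|A|\big]+\eta(A). \tag{8}$$

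*Finding an overloaded region.* Let $\sigma^2=2\epsilon(1-2\epsilon)$. Choose an integer $n$, unrelated to the code construction, such that

$$2^d\le n\le\exp(Cd^{4/3}),\qquad \sigma c_0\log^{3/4}n-C_1\ge2d+4.$$

Put $s=n^3$, and suppose that $\sqrt N\ge2s$ and $g\le s^{-2}$.

Regard the grid as a torus, on which no gates cross the seams. Let $B$ be an $s\times s$ box at a uniformly random position. Divide it into $n\times n$ blocks of side $n^2$, and let $S$ be the functional of Section II for the block sums of $\eta$. Lemma 1(b) gives $\mathbb ES\ge n^2(2d+4)$.

If $S>2dn^2$, let $A$ be a union of blocks attaining $S$, with ties broken by a fixed rule relative to $B$. Otherwise let $A$ be empty. Each boundary edge between blocks corresponds to $n^2$ grid edges, so

$$\mathbb E\big[\eta(A)-2d|\partial A|\big]\ge\mathbb E\max\{S-2dn^2,0\}\ge4.$$

The shape of $A$ relative to $B$ is independent of the position of $B$. However the logical inputs are arranged, we therefore have $\mathbb EK_A=(K/N)\,\mathbb E|A|$. The bracket in (8) thus has mean $-g\,\mathbb E|A|\ge-1$.

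Mutual information increases when $A$ is enlarged to $B$. Combining (7) and (8), and using the symmetry between $E$ and $E'$, gives

$$\mathbb E\,I(R_B;E_B)\ge3. \tag{9}$$

*From information to fidelity.* Let $F$ denote the squared fidelity and $\pi$ the maximally mixed state. Define

$$\delta_B=1-\max_\tau F(\psi_{R_BE_B},\,\pi\otimes\tau).$$

The trace distance from $\psi_{R_BE_B}$ to the optimal $\pi\otimes\tau$ is at most $\sqrt{\delta_B}$. The continuity bound for conditional entropy [20] then gives

$$I(R_B;E_B)\le2K_B\sqrt{\delta_B}+2\le2s^2\sqrt{\delta_B}+2.$$

With (9) and Jensen's inequality, this yields $\mathbb E\delta_B\ge1/(4s^4)$.

*Combining many boxes.* Since $s>2d$, we can place $J\ge N/(16s^2)$ boxes $B_1,\dots,B_J$ on the torus at mutual distances greater than $2d$. Translating them all by a random vector shows that some placement has

$$\sum_i\mathbb E\delta_{B_i}\ge N/(64s^6),$$

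where the expectation is now over the erasures alone. The backward light cones of the boxes are disjoint, so $\psi$ restricts to a product state on the systems $R_{B_i}B_i$.

Let $R$ be the full reference. By Uhlmann's theorem, the fidelity of any decoder on the erased set $E$ is at most $\max_\tau F(\psi_{RE},\pi\otimes\tau)$. This quantity cannot decrease when we discard everything except the boxes and their references. It is also multiplicative on product states, which is the additivity of the conditional max-entropy [21]. The erasures in different boxes are independent, so

$$1-P_e\le\prod_i\big(1-\mathbb E\delta_{B_i}\big)\le\exp\big(-N/(64s^6)\big).$$

Since $64s^6\le\exp(Cd^{4/3})$, we arrive at our second theorem.

**Theorem 2.** *Fix $0<\epsilon<1/2$. There is a constant $C$ with the following property. Let $d\ge1$, $\xi=\exp(Cd^{4/3})$, and $N\ge\xi$. If a code has a planar encoder of depth $d$ and rate $K/N\ge1-2\epsilon-1/\xi$, then with any decoder its block error probability on the quantum erasure channel satisfies*

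$$P_e\ge1-e^{-N/\xi}.$$

## V. Results for particular channels

### A. Quantum erasure channels

On this channel, (6) agrees with (1). Our codes are therefore within $O(\log^2N)$ qubits of the best codes of any kind.

They also have a fast decoder. All errors supported on $E$ are equally likely, so it suffices to find one with the observed syndrome. We use nested dissection [22]. Let $\omega>2$ be any exponent such that $k\times k$ binary matrices can be multiplied in $O(k^\omega)$ operations. Gaussian elimination then has the same cost [23].

For a rectangle $Q$ of cells, consider the errors on $E\cap Q$ consistent with all measurements that lie inside $Q$. Record the Pauli labels that they induce on the Bell halves in $Q$ whose partners lie outside $Q$. These labels form an affine space $\mathcal Y_Q$. If $Q$ has sides of at most $k$ cells, this space lies in dimension $O(km)$.

For one cell, $\mathcal Y_Q$ is computed in $O(m^\omega)$ operations. For a larger rectangle, halve its longer side, take the product of the spaces for the two halves, impose the Bell outcomes across the cut, and project. This costs $O((km)^\omega)$. There are $O(n^2/k^2)$ rectangles at each dyadic scale $k$, so the total cost is

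$$\sum_kO\big(n^2k^{\omega-2}m^\omega\big)=O\big((nm)^\omega\big)=O\big((L\sqrt N)^\omega\big).$$

A pass from the full array down to the cells has the same cost. At each rectangle it chooses labels for the two halves that extend the labels already chosen. At the cells it returns a consistent error.

Recent preprints show that every $\omega>9/4$ is admissible, including in characteristic two [24]. Earlier bounds on $\omega$ would replace the exponent $9/8$ below by $1.19$.

**Theorem 3.** *Fix $0<\epsilon<1/2$ and $0<\delta<1$, and consider codes with planar encoders and $P_e\le\delta$ on the quantum erasure channel.*

1. *For the block lengths $N=n^2\lceil C\log^{3/4}n\rceil^2$, depth $O(\log^{3/4}N)$ and classical decoding time $N^{9/8+o(1)}$ suffice to transmit*
$$K=N(1-2\epsilon)+2\sqrt{N\epsilon(1-\epsilon)}\,\Phi^{-1}(\delta)-O(1)$$
*qubits.*
2. *For any fixed $a>0$, a gap $g\le N^{-a}$ requires depth $\Omega(\log^{3/4}N)$.*
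3. *For large $N$ and $C\sqrt{\log N}\le d\le c\log^{3/4}N$, the smallest gap attainable at depth $d$ is $\exp(-\Theta(d^{4/3}))$.*

*Proof.* Part 1 is (6) together with the decoder above.

If $d\le c\log^{3/4}N$ with $c$ small, then $\xi\le\min\{N^a,\sqrt N\}$ in Theorem 2. A gap of at most $1/\xi$ then forces $P_e\ge1-e^{-\sqrt N}$. This proves part 2 and the lower bound in part 3.

For the upper bound, take $L=\lfloor d/C\rfloor$ and $n=\lfloor2^{(L/C)^{4/3}}\rfloor$, with $C$ from Theorem 1. Then $N_0=n^2L^2=\exp(\Theta(d^{4/3}))$, and $N_0\le\sqrt N$ if $c$ is small. Tile the grid with codes of length $N_0$, each with $\lceil2\epsilon N_0+N_0^{2/3}\rceil$ frozen qubits, and leave the leftover sites unused. The gap is $O(N_0^{-1/3})$. By (5) and Hoeffding's inequality, each tile fails with probability at most

$$e^{-cN_0^{1/3}}+2^{-cL^2}\le2^{-\Omega(d^2)}.$$

A union bound over at most $N$ tiles completes the proof. ∎

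### B. Quantum depolarizing and BB84 channels

Write $H_2$ for the binary entropy. For the depolarizing channel with error probability $p$,

$$H=H_2(p)+p\log3,\qquad V=p(1-p)\log^2\frac{3(1-p)}{p}.$$

For the BB84 channel with flip probability $f$,

$$H=2H_2(f),\qquad V=2f(1-f)\log^2\frac{1-f}{f}.$$

Whenever $0<H<1$, (6) shows that depth $O(\log^{3/4}N)$ brings the rate within $O(N^{-1/2})$ of the hashing limit $1-H$. The codes in [3] for these channels rely on a heuristic choice of frozen positions. No such choice arises here, since the ensemble depends on the channel only through its size and rate parameters. However, these bounds use maximum-likelihood decoding, and we have no efficient algorithm for it on these two channels.

## VI. Application to private communication

The same circuits transmit $K$ private bits, by a standard reduction [6]. The sender encodes a computational basis state, and the receiver measures the decoded qubits in that basis.

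To check security, purify the quantum protocol. Its final state has fidelity $1-P_e$ with a maximally entangled state tensored with some state of all other systems. Measure the reference and the decoded qubits, and keep only the outcomes and the channel's environment. Fidelity does not decrease, and measuring the reference amounts to choosing a uniform message. The result has fidelity at least $1-P_e$ with a correctly received message that is independent of the eavesdropper.

Thus (5) and (6) hold for this joint measure of reliability and privacy. On the erasure channel, (1) is also the optimum for this task [6], so the codes again attain the optimal second-order rate.

## VII. Discussion

On the quantum erasure channel, the optimal second-order rate and a merely polynomial gap to capacity need the same planar encoding depth, $\Theta(\log^{3/4}N)$. This is below the logarithmic depth conjectured for unstructured random circuits in [11]. Our kernels are structured, so we do not settle that conjecture.

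The results are asymptotic. The constants in the kernel are large, we report no simulations, and we claim no advantage over polar codes at the block lengths studied in [3]. Our erasure decoder is also slower than successive cancellation, by a factor $N^{1/8+o(1)}$.

It would be useful to remove that factor and to decode these codes efficiently on the depolarizing and BB84 channels. Theorem 2 covers only erasure noise and unitary encoders. Extending it to other channels, or to encoders that use measurements, is a further problem.
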